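# A short proof of cohomological splitting over rationally connected bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Pomerleano and Xu proved that the cohomology of a Hamiltonian fibration splits additively over a field when the base is monotone and has a Gromov–Witten invariant with two point insertions that is nonzero in that field. They proved the same for stably rational bases and every field. We give a short proof of both theorems. Attaching one fixed sphere to the curves in the base makes the fibration trivial over the curves being counted. The splitting then follows from a mod $p$ Stokes theorem, which we prove directly.

## 1. Introduction

Symplectic manifolds are closed and connected. A Hamiltonian fibration $M\to P\to B$ is a smooth bundle with structure group $\mathrm{Ham}(M,\omega_M)$. No positivity is assumed of $M$. We say that $P$ *splits over* a field $\mathbb F$ if $H^*(P;\mathbb F)\to H^*(M;\mathbb F)$ is onto. By Leray–Hirsch, this gives an isomorphism of graded vector spaces
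$$H^*(P;\mathbb F)\cong H^*(B;\mathbb F)\otimes H^*(M;\mathbb F).$$

The main theorems of [BPX] are the following.

**Theorem A.** *Let $B$ be a monotone symplectic manifold and let $m=\mathrm{GW}^{B,A}_{0,k+2}([\mathrm{pt}],[\mathrm{pt}],a_1,\dots,a_k)$, with $a_i\in H^*(B;\mathbb Z)$. Every Hamiltonian fibration over $B$ splits over every field in which $m\neq0$.*

**Theorem B.** *Let $B$ be a smooth, stably rational complex projective variety. Every Hamiltonian fibration over $B$ splits over every field. In particular, so does every smooth family $P\to B$ with $P$ projective.*

As in [BPX], both follow from a statement about transverse counts. Call a stable map *regular* if its domain is smooth, it is somewhere injective, and its linearised Cauchy–Riemann operator is onto. The regular maps form an open subset of the moduli space, and this subset is an oriented manifold.

Let $J_B$ be a tame almost complex structure on a symplectic manifold $B$, and let $0\ne A\in H_2(B;\mathbb Z)$. Let $\mathcal N$ be the space of stable genus zero maps of class $A$ with marked points $z_0,z_\infty,z_1,\dots,z_k$. Write
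$$\mathrm{ev}=(\mathrm{ev}_0,\mathrm{ev}_\infty,\mathrm{ev}'):\mathcal N\to B\times B\times B^k.$$
Let $b_0,b_\infty\in B$, and let $f:W\to B^k$ be a pseudocycle with limit set $\partial f$. Suppose that:

- only finitely many $u\in\mathcal N$ have $\mathrm{ev}(u)\in b_0\times b_\infty\times\overline{f(W)}$;
- each of them is regular and has $\mathrm{ev}'(u)\notin\partial f$;
- at these curves, $\mathrm{ev}$ and $b_0\times b_\infty\times f$ are transverse and of complementary dimension.

We then call their intersection number $m$ a *transverse two-point count* of $B$.

**Theorem 1.** *If $m$ is a transverse two-point count of $B$, then every Hamiltonian fibration over $B$ splits over every field in which $m\ne0$.*

### Previous work

Over $\mathbb Q$, the case $B=S^2$ is due to Lalonde–McDuff–Polterovich [LMP] and McDuff [Mc], building on Seidel [Sei]. Lalonde and McDuff [LM] treated further bases and proposed the link with rational connectedness. In all characteristics, the case $B=S^2$ is due to Abouzaid–McLean–Smith [AMS1], with other proofs in [BX1] and [AB]. Products of Grassmannians are treated in [BP].

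The only earlier proof of Theorems A and B that I know is that of [BPX]. It has three main parts. It defines mod $p$ Gromov–Witten invariants using Fukaya–Ono–Parker perturbations [BX1]. It proves that the resulting Seidel maps are invertible, using Hamiltonian Floer theory in characteristic $p$ (see [BX2]). Finally, it compares the invariants of $P$ with Seidel maps, using several compatible Kuranishi charts and relative equivariant smoothing.

### What is new

The theorems are those of [BPX], and the proof is new. It uses none of the three parts just listed, no result of [BPX], and no known case of the splitting. It has two steps.

1. **A Stokes theorem mod $p$ (§3).** We define no invariants, so no independence of choices or gluing formula has to be proved. Using Morava K-theory to handle isotropy is an idea of Abouzaid–Blumberg [ABl] and [AMS1], who rely on orbifold Poincaré duality [Ch]. We need only the nilpotence of Euler classes, the elementary fact behind [GS]. It lets us integrate on a manifold.

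2. **Cancelling the class $A$ (§§4–5).** We attach a fixed sphere of class $-A$ to every curve through $b_0$, and smooth the node near the counted curves. The fibration is trivial over the smoothed curves, so only constant sections are counted. Over $S^2$, cancelling a loop against its inverse is the idea of [Sei, LMP, Mc, AMS1]. Here it is done for the whole family at once, inside the ordinary space of stable maps to $P\times\mathbb{CP}^{c+1}$, where $c=c_1(A)$.

## 2. Standard inputs

We use the classical theory of holomorphic spheres [MS]. Composing a stable map with a holomorphic map and then stabilising is an operation on continuous families. Vector bundles on moduli orbispaces, and their sections, can therefore be pulled back along it. Cohomology of moduli spaces is Čech cohomology of the underlying topological space.

We need two further general results. The first, also used in [BPX], is the existence of a global Kuranishi chart. We apply it once, unmodified, and need no uniqueness statement.

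**Global charts** ([AMS1, §6], [AMS2, §4]; see also [HS] and [AB, §9]). *Let $\mathcal M$ be the space of stable genus zero maps, with given class and number of marked points, to a symplectic manifold with a tame almost complex structure. There are a compact Lie group $G$, a smooth $G$-manifold $V$ with finite stabilisers, a $G$-vector bundle $E\to V$ and a continuous equivariant section $s$ such that:*

*(a) $s^{-1}(0)/G\cong\mathcal M$ as orbispaces;*

*(b) $E$ is complex and $TV-\mathfrak g$ is stably complex, both equivariantly;*

*(c) near a regular map, $V/G$ is homeomorphic, as an oriented manifold, to an open subset of $\mathcal M\times\mathbb R^{\operatorname{rk}E}$, with $s$ the second projection.*

The thickening $V$ consists of framed solutions of the Cauchy–Riemann equation with a finite-dimensional inhomogeneous term, so (c) is the implicit function theorem. The orientations agree because both come from deforming the linearised operator to a complex linear one. If a chart is given with only $TV-\mathfrak g-E$ stably complex, stabilising it by $E$ gives (b).

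**Morava K-theory** (see [Wü]). *For each prime $p$ and $h\geq1$ there is an associative ring spectrum $K$ with a ring map $MU\to K$. Its coefficient ring is $\mathbb F_p[v^{\pm1}]$ with $|v|=2(p^h-1)$, and its formal group law has $p$-series $[p](x)=vx^{p^h}$.*

Hence, for every integer $g\ge1$, the series $[g](x)$ is a unit times a power of $x$. We do not use commutativity of $K$, so $p=2$ is allowed.

## 3. Stokes' theorem mod $p$

In §§3–5, ordinary cohomology has coefficients in $\mathbb F_p$ unless stated otherwise.

**Proposition 2.** *Let $\mathcal M$ be as in §2 and let $\mathcal O\subset\mathcal M$ be open. Let $\tau$ be a continuous section of a complex vector bundle $\Lambda$ on the orbispace $\mathcal O$, with compact zero set $\mathcal X$. Let $\mathcal X^\circ$ be an open subset of $\mathcal X$ consisting of regular maps near which $\tau$ is smooth and transverse to zero. Thus $\mathcal X^\circ$ is an oriented manifold, say of dimension $d$.*

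*If $\gamma\in H^d_c(\mathcal X^\circ)$ maps to zero in $H^d(\mathcal X)$, then $\int_{\mathcal X^\circ}\gamma=0$.*

*Proof.* Write $\gamma=\sum n_j\gamma_j$, where the $\gamma_j$ are the orientation classes at finitely many distinct points $o_j\in\mathcal X^\circ$. We must show that $\sum n_j=0$.

Take a global chart. Embedding $G$ in $U(N)$ and replacing $V$ by $U(N)\times_GV$, we may assume $G=U(N)$. "Shrinking" $V$ means passing to an invariant neighbourhood of the preimage of $\mathcal X$.

*Step 1: absorb $\tau$.* Extend $\Lambda$ and $\tau$ over small closed product neighbourhoods of the $o_j$ in $V/G$, by pulling back along the first projection in (c). Equivariant bundles and sections extend from a compact invariant set to a neighbourhood [Seg, §§1–2]. So, after shrinking, $\Lambda$ and $\tau$ extend to $V$.

Replace $(E,s)$ by $(E\oplus\Lambda,s\oplus\tau)$. Now $s^{-1}(0)/G=\mathcal X$. Moreover, the $o_j$ are the centres of disjoint oriented charts $(a,b)\in\mathbb R^d\times\mathbb R^e$ in the free part of $V/G$, in which $s(a,b)=b$.

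*Step 2: pass to $K$.* Delete the compact set $\{|a|\le1,\ |b|=1\}$ from each chart. These sets miss $\mathcal X$. Define continuous maps
$$\kappa_j:V/G\to D^d/\partial D^d=S^d$$
by $\kappa_j(a,b)=a$ on $\{|a|\le1,\ |b|<1\}$ in the $j$th chart, and by the base point elsewhere.

Let $\sigma$ denote the generator of the reduced cohomology of $S^d$, in any multiplicative theory. The class $\sum n_j\kappa_j^*\sigma\in H^d(V/G)$ restricts on $\mathcal X$ to the image of $\gamma$, which is zero. By continuity of Čech cohomology, it vanishes after shrinking $V$.

The orbit space $V/G$ is a polyhedron [Il] of dimension $d+e$. Choose $h$ with $2(p^h-1)>d+e$. On polyhedra of dimension at most $d+e$, the Atiyah–Hirzebruch spectral sequence for $K$ has no differentials and has a single term in total degree $d$. So it gives a natural isomorphism $K^d\cong H^d$. Therefore
$$\sum n_j\,\kappa_j^*\sigma=0\quad\text{in }K^d(V/G).\tag{1}$$

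*Step 3: replace the orbifold by a manifold.* Let $T\subset G$ be the diagonal torus. Its standard characters define line bundles $L_1,\dots,L_N$ on the Borel construction $V_{hT}$. Let $x_i\in K^2(V_{hT})$ be their Euler classes.

Each $T$-orbit has an invariant neighbourhood whose Borel construction is homotopy equivalent to the classifying space of a finite group, of order $g$ say. There $L_i^{\otimes g}$ is trivial, so $[g](x_i)=0$, and so $x_i$ is nilpotent. After shrinking, finitely many such neighbourhoods cover $V$. A class that is nilpotent on each member of a finite open cover is nilpotent. Hence there is an $r$ with $x_i^r=0$ for all $i$.

Let $S=(S^{2r-1})^N$, with its standard free $T$-action, and put
$$\widetilde V=(V\times S)/T.$$
This is a manifold. It is stably complex, because its tangent bundle is induced by $(TV-\mathfrak g)+\mathfrak g/\mathfrak t+TS$. The projection $\rho:\widetilde V\to V/G$ is proper. Over the free part it is a bundle whose fibre is the closed manifold $Y=(G\times S)/T$.

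Up to homotopy, $\widetilde V\to V_{hT}$ is the iterated sphere bundle of $L_1^{\oplus r},\dots,L_N^{\oplus r}$. The Euler classes $x_i^r$ of these bundles vanish. By the Gysin sequences, integration along the fibre
$$K^{*+\dim S}(\widetilde V)\to K^*(V_{hT})$$
is onto. Choose $\theta\in K^{\dim Y}(\widetilde V)$ mapping to $x_1^{N-1}x_2^{N-2}\cdots x_{N-1}$. On the fibre over any free orbit,
$$\int_Y\theta=\int_{G/T}x_1^{N-1}x_2^{N-2}\cdots x_{N-1}=\pm1.\tag{2}$$
The middle term is an ordinary Chern number of the flag manifold. The sign does not depend on the orbit.

*Step 4: integrate.* Let $\varepsilon\in MU^e(\widetilde V,\widetilde V\setminus\rho^{-1}\mathcal X)$ be the pullback by $s$ of the Thom class of $E$. It has compact support.

Represent $\sigma$ by a class supported at $a=0$. Since $s=b$ and $\kappa_j=a$ near $o_j$, the product $\rho^*\kappa_j^*\sigma\cdot\varepsilon$ is the pullback of the local orientation class of $V/G$ at $o_j$. In other words, it is the Thom class of the fibre $\rho^{-1}(o_j)=Y$. By (1) and (2),
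$$0=\int_{\widetilde V}\rho^*\Big(\sum n_j\kappa_j^*\sigma\Big)\cdot\varepsilon\cdot\theta=\sum n_j\int_Y\theta=\pm\sum n_j$$
in $K^0(\mathrm{pt})=\mathbb F_p$. ∎

## 4. Cancelling the class $A$

This section concerns only the base. Fix a transverse two-point count $m$ and a prime $p\nmid m$.

A stable map with $u(z_0)=b_0$ has a class in $\pi_2(B,b_0)$, and this class is locally constant in $u$. Choose a class $\alpha$ whose contribution $m_0$ to $m$ is not divisible by $p$. Let $\mathcal N_0$ be the corresponding open and closed subset of the compact space $\mathrm{ev}_0^{-1}(b_0)$. Denote by $u_l$ the finitely many counted curves in $\mathcal N_0$. By transversality, $\mathcal N_0$ is an oriented manifold near each $u_l$.

Put $\dim B=2n$ and $c=c_1(A)$. Transversality also implies that the kernel of the linearised operator at $u_l$ surjects onto $T_{b_0}B\oplus T_{b_\infty}B$. So $2n+2c\ge4n$, and in particular $c\ge1$.

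### 4.1. A holomorphic sphere over $-\alpha$

Write $S^2=\mathbb C\cup\{\infty\}$. Put $\widehat B=B\times\mathbb{CP}^{c+1}$, and let $\ell(z)=[z:1:0]$ parametrise a line in $\mathbb{CP}^{c+1}$. Choose a smooth map $\varphi:S^2\to B$ that equals $b_0$ near $\infty$ and represents $-\alpha$. Give $B\times S^2\times\mathbb C^c$ the product almost complex structure, and consider its compact subset
$$\Gamma=(B\times\infty\times0)\cup(b_0\times S^2\times0).$$

**Lemma 3.** *There are a symplectic form and a tame almost complex structure $\widehat J$ on $\widehat B$, a neighbourhood $U$ of $\Gamma$, and a holomorphic open embedding $\iota:U\to\widehat B$ such that*
$$\iota(b,\infty,y)=(b,[1:0:y]),\qquad \iota(b_0,z,0)=(\varphi(z),\ell(z)).\tag{3}$$

*Proof.* For large $\lambda$, the form $\widehat\omega=\omega_B+\lambda\omega_{FS}$ is positive on the embedded sphere $(\varphi,\ell)$. Its symplectic normal bundle $\nu$ has Chern number $-c+(c+2)-2=0$.

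For $z$ near $\infty$, set $\iota(b,z,y)=(b,[1:1/z:y])$. This is holomorphic for the product structure on $\widehat B$. Over a disc about $\infty$, its derivative in $(b,y)$ is a complex trivialisation $T_{b_0}B\oplus\mathbb C^c\cong\nu$. Extend the complex structure there to a tame one on all of $\nu$. Since $c_1(\nu)=0$, the trivialisation extends too.

By the tubular neighbourhood theorem, $\iota$ extends to a neighbourhood of $b_0\times S^2\times0$, with value $(\varphi,\ell)$ on that sphere and with this trivialisation as normal derivative. The map $\iota$ is injective on $\Gamma$ and a local diffeomorphism along $\Gamma$. Hence it embeds a neighbourhood $U$ of $\Gamma$.

The transported almost complex structure is $\widehat\omega$-tame along $\iota(\Gamma)$. Indeed, along the copy of $B$ it is the product structure. Along the sphere it is a sum of tame structures on two $\widehat\omega$-orthogonal summands. Tameness is an open condition, and the tame structures at a point form a contractible space. So, after shrinking $U$, the structure extends to a tame $\widehat J$ on $\widehat B$. ∎

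We identify $U$ with $\iota(U)$.

### 4.2. Attaching the sphere and smoothing the node

Let $\mathcal T\to\mathcal N$ be the line orbibundle whose fibre at $u:C\to B$ is $T_{z_0}C$. For $t\in T_{z_0}C$, define a stable map $u_t$ to $B\times S^2$ as follows.

- If $t\ne0$, let $u_t=(u,w)$, where $w:C\to S^2$ is the unique holomorphic map of degree one with $w(z_0)=0$, $w(z_\infty)=\infty$ and $dw(t)=1$.
- If $t=0$, attach the sphere $u(z_0)\times S^2$ to the map $(u,\infty)$ at $z_0$, and move the marked point $z_0$ to the point $0$ of that sphere.

This is a continuous family. To see this, trivialise $\mathcal T$ locally, so that $w=\zeta/t$. Here $\zeta$ is the normalised map given by the pencil $|\mathcal O_C(z_0)|$, and it vanishes only at $z_0$. Blowing up $\{\zeta=t=0\}$ in the family of domains produces exactly the maps $u_t$.

Conversely, let $(u',w)$ be a stable map of class $A+[S^2]$ with $w(z_0)\neq\infty$ and $dw(z_0)\ne0$. Let $u\in\mathcal N$ be the stabilisation of $u'$. Let $t\in\mathcal T_u$ be the image of $dw(z_0)^{-1}(1)$ under the stabilising map of domains. Both vary continuously in families.

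If $w(z_0)=0$ and $w(z_\infty)=\infty$, then $(u',w)=u_t$. Indeed, only the component containing $z_0$ can become unstable on forgetting $w$. It does so exactly when $u'$ is constant on it and its only other special point is a node at $w=\infty$. This is the case $t=0$.

Choose $\delta>0$ so that the stable map $(u_t,y)$ lies in $U$ whenever $u\in\mathcal N_0$, $|t|\le\delta$, and $y\in\mathbb C^c$ is a constant with $|y|\le\delta$. This is possible by compactness, because for $t=y=0$ the image lies in $\Gamma$. Next choose:

- a continuous section $\chi$ of $\mathcal T$ with $|\chi|\le\delta$ and $\chi(u_l)\ne0$ for all $l$;
- a continuous map $\eta:\mathcal N\to\mathbb C^c$ with $|\eta|\le\delta$ and the values $\eta(u_l)$ distinct.

We take both to be smooth and supported in small neighbourhoods of the $u_l$ in the regular locus. For $u\in\mathcal N_0$ put
$$\widehat u=(u_{\chi(u)},\eta(u)).$$
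This is a stable map to $\widehat B$. The set $\widehat{\mathcal N}=\{\widehat u: u\in\mathcal N_0\}$ is compact and homeomorphic to $\mathcal N_0$.

**Lemma 4.**

*(i) The curves $\widehat u_l$ are disjoint embedded spheres $C_l\subset\widehat B$. Each projects to a null-homotopic sphere in $B$ and to the class of a line in $\mathbb{CP}^{c+1}$.*

*(ii) $\widehat{\mathcal N}$ is the zero set of a continuous section $\tau$ of a complex vector bundle on an open set $\widehat{\mathcal O}$ of stable maps to $\widehat B$. Near each $\widehat u_l$, the maps are regular, $\tau$ is smooth and transverse to zero, and the induced orientation is that of $\mathcal N_0$.*

*Proof.* (i) In $U$, the curve $\widehat u_l$ is a graph over $S^2$, lying in the slice $y=\eta(u_l)$. These slices are disjoint. Letting $t$ and $y$ tend to zero deforms the curve in $U$ to the union of $u_l$ and $b_0\times S^2$. By (3), this union projects to $\alpha-\alpha=0$ in $\pi_2(B,b_0)$, and to a line in $\mathbb{CP}^{c+1}$.

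(ii) A stable map close to $\widehat{\mathcal N}$ lies in $U$. It has the form $(u',w,y)$, with $y$ constant and $(u',w)$ as above, so it determines $u$ and $t$. Choose oriented coordinates $\mathbb C^n$ on $B$ centred at $b_0$, and put
$$\tau=\big(u(z_0),\ w(z_0),\ 1/w(z_\infty),\ t-\chi(u),\ y-\eta(u)\big).$$
This is a section of the pullback of $\mathbb C^{n+2}\oplus\mathcal T\oplus\mathbb C^c$. Since $\mathcal N_0$ is open in $\mathrm{ev}_0^{-1}(b_0)$, its zero set in a small neighbourhood $\widehat{\mathcal O}$ of $\widehat{\mathcal N}$ is exactly $\widehat{\mathcal N}$.

Near $\widehat u_l$, the map $u$ is regular and $w$ is an isomorphism. The linearised operator is the sum of three surjective operators, one for each factor of $B\times S^2\times\mathbb C^c$. For fixed $u$, the quantities $w(z_0)$, $1/w(z_\infty)$, $t$ and $y$ are holomorphic coordinates on the space of pairs $(w,y)$. As $\mathrm{ev}_0$ is a submersion at $u_l$, both transversality and the claim about orientations follow. ∎

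## 5. Proof of Theorem 1

### 5.1. Lifting the curves

Let $X=P\times\mathbb{CP}^{c+1}$. This is the pullback of $P$ under the projection $\widehat B\to B$. Put $\beta=(0,[\ell])\in H_2(X;\mathbb Z)$.

Choose tubular neighbourhoods $O_l$ of the $C_l$ with disjoint closures. By Lemma 4(i), each map $\overline{O_l}\to B$ is null-homotopic. A null-homotopy gives a Hamiltonian trivialisation
$$X|_{\overline{O_l}}\cong \overline{O_l}\times M$$
in which the constant sections $C_l\times\mathrm{pt}$ project to null-homotopic spheres in $P$. These sections therefore have class $\beta$.

Choose a horizontal distribution on $X$ and a fibrewise tame complex structure, both of product form over the $O_l$. Together with $\widehat J$ they define an almost complex structure $J$ on $X$. The projection $X\to\widehat B$ is holomorphic, and $J$ is a product on each $O_l\times M$.

Since the fibration is Hamiltonian, there is a closed form $\Omega$ on $X$ restricting to $\omega_M$ on the fibres. The form $\Omega+\lambda'\widehat\omega$ tames $J$ for large $\lambda'$. Indeed, $\widehat\omega(\,\cdot\,,J\,\cdot\,)$ is nonnegative and vanishes only on vertical vectors, where $\Omega(\,\cdot\,,J\,\cdot\,)$ is positive definite.

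Let $\mathcal M$ be the space of stable genus zero $J$-holomorphic maps of class $\beta$ with $k+2$ marked points. Let $\mathcal X\subset\mathcal M$ consist of the maps whose stabilised projection to $\widehat B$ lies in $\widehat{\mathcal N}$. This is a closed, hence compact, subset. It is the zero set of the pullback of $\tau$ to the preimage of $\widehat{\mathcal O}$. Let $q:\mathcal X\to\mathcal N_0$ be the projection.

Choose small disjoint open balls $R_l\subset\mathcal N_0$ about the $u_l$, so that $\widehat u$ lies in $O_l$ for $u\in R_l$. We claim that
$$q^{-1}(R_l)=R_l\times M.\tag{4}$$
A stable map in $q^{-1}(R_l)$ lies in $O_l\times M$, and its $M$-component is holomorphic, of some class $\beta'$. Its class in $X$ is then $\beta+\beta'$, and this must equal $\beta$. Evaluating $\Omega$ gives $\omega_M(\beta')=0$, so the $M$-component is constant. Conversely, every constant occurs. This proves (4).

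At these maps the linearised operator is the sum of the one in $\widehat B$ and the standard $\bar\partial$ on a trivial bundle. The latter is onto, and its kernel is the tangent space of $M$ with its complex orientation. So, by Lemma 4(ii), Proposition 2 applies to $\mathcal X$ and
$$\mathcal X^\circ=\bigsqcup_l R_l\times M,$$
with the product orientation.

### 5.2. Evaluation maps and the constraint class

The marked point $z_0$ of any map in $\mathcal X$ lands over the ball $b_0\times0\times\{|y|\le\delta\}\subset U$. A Hamiltonian trivialisation over this ball gives an evaluation map $e_0:\mathcal X\to M$.

Evaluation at $z_\infty$, followed by $X\to P$, gives a map $e_\infty:\mathcal X\to P$. By (3), it covers $\mathrm{ev}_\infty\circ q:\mathcal X\to B$.

Trivialise $P$ near $b_\infty$ as a Hamiltonian bundle. On $u_l\times M$, both $e_0$ and the $M$-component of $e_\infty$ are Hamiltonian diffeomorphisms of $M$. So on $R_l\times M$ both are homotopic to the projection to $M$.

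The pseudocycle $f$, of codimension $\mu$ say, defines a class
$$a\in H^\mu\big(B^k,B^k\setminus\overline{f(W)}\big).$$
Indeed, $f$ is proper over $B^k\setminus\partial f$, so there it has a Poincaré dual supported on its image. The obstruction to extending this class lies in $H^{\mu+1}(B^k,B^k\setminus\partial f)$. This group vanishes by general position, because $\partial f$ lies in a smooth image of codimension at least $\mu+2$.

Let $[b_\infty]\in H^{2n}(B,B\setminus b_\infty)$ be the orientation class. By the definition of $m_0$,
$$\sum_l\int_{R_l}\mathrm{ev}_\infty^*[b_\infty]\cdot\mathrm{ev}'^*a=m_0.\tag{5}$$

### 5.3. The splitting

Let $i:M\to P$ be the inclusion of the fibre over $b_\infty$. By Poincaré duality, $i^*$ is onto if and only if the Gysin map $i_!:H^*(M)\to H^{*+2n}(P)$ is injective. The class $i_!\xi$ is the image of
$$\widetilde\xi=[b_\infty]\times\xi\in H^*(P,P\setminus i(M)).$$

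Suppose that $i_!\xi=0$ for some homogeneous $\xi\ne0$. Choose a homogeneous $\xi'$ with $\int_M\xi\,\xi'=1$, and form the product of classes with supports
$$\gamma=q^*\mathrm{ev}'^*a\cdot e_\infty^*\widetilde\xi\cdot e_0^*\xi'.$$
It is supported over those $u\in\mathcal N_0$ with $\mathrm{ev}_\infty(u)=b_\infty$ and $\mathrm{ev}'(u)\in\overline{f(W)}$. These are the $u_l$. So $\gamma$ is supported on the compact set $\bigsqcup u_l\times M$ and defines a class in $H^*_c(\mathcal X^\circ)$. By §5.2, it has top degree and
$$\int_{\mathcal X^\circ}\gamma=m_0\int_M\xi\,\xi'=m_0\neq0\quad\text{in }\mathbb F_p.$$
But its image in $H^*(\mathcal X)$ is zero, because it has the factor $e_\infty^*(i_!\xi)=0$. This contradicts Proposition 2.

Thus $P$ splits over $\mathbb F_p$, and hence over every field of characteristic $p$, whenever $p\nmid m$.

For characteristic zero, choose $p\nmid m$ such that the integral cohomology of $P$ and of $M$ has no $p$-torsion. Surjectivity mod $p$ then shows that the cokernel of $H^*(P;\mathbb Z)\to H^*(M;\mathbb Z)$ vanishes mod $p$. It is therefore finite, and $P$ splits over $\mathbb Q$ and its extensions. ∎

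## 6. Proofs of Theorems A and B

*Proof of Theorem A.* We may assume $\dim B>0$ and $m\neq0$, so that $A\ne0$. Since $B$ is monotone, for generic $J_B$ all simple spheres are regular. The evaluations of all other stable maps of class $A$ lie in images of manifolds of dimension at least two less than the expected dimension [MS, Chapter 6].

Represent the Poincaré dual of $a_1\times\dots\times a_k$ by a pseudocycle $f$, and put $b_0$, $b_\infty$ and $f$ in general position. The result is a transverse two-point count, which by definition is the Gromov–Witten invariant $m$ [MS, §7.1]. Apply Theorem 1. ∎

*Proof of Theorem B.* The reduction follows [LM, BP, BPX], and we include it for completeness. Choose $r$ so that $B'=B\times\mathbb{CP}^r$ is rational, of complex dimension $n'\geq1$. By Hironaka's theorem there is a smooth projective variety $\widetilde B$ with birational morphisms
$$\mathbb{CP}^{n'}\xleftarrow{\ g_1\ }\widetilde B\xrightarrow{\ g_2\ }B'.$$

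The map $g_1$ is an isomorphism over the complement of a subvariety of codimension at least two. Take a line in this complement, lift it to $\widetilde B$, and let $A$ be its class. Choose distinct points $b_0,b_\infty$ on the lift.

A stable map of class $A$ through these points projects to a degree one curve through their images. Its image is therefore the lifted line, and it is the unique such two-pointed stable map. It is regular and $\mathrm{ev}$ is a local biholomorphism there, because this holds in $\mathbb{CP}^{n'}$. So $1$ is a transverse two-point count of $\widetilde B$.

Let $P'=P\times\mathbb{CP}^r$, let $\widetilde P=g_2^*P'$, and let $g:\widetilde P\to P'$ be the natural map. Choose a fibre $M$ over the open set where $g_2$ is an isomorphism. By Theorem 1, any $\xi\in H^*(M;\mathbb F)$ extends to a class $\Xi$ on $\widetilde P$. Since $g$ is an orientation-preserving diffeomorphism over a neighbourhood of this fibre, the Gysin image $g_!\Xi$ extends $\xi$ to $P'$. Restricting to the slice $P\times\mathrm{pt}$ containing the fibre extends $\xi$ to $P$.

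Finally, suppose that $P\to B$ is a smooth family with $P$ projective. A Kähler form on $P$ is closed and fibrewise symplectic, and $B$ is simply connected because $B'$ is rational. So each connected component of $P$ is a Hamiltonian fibration over $B$ [LM, Theorem 1.1]. ∎
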